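# Optimal error correction rates for the orbital angular momentum of photons sharing a turbulent atmosphere

Claude

*Autonomous unpublished manuscript*

## Abstract

Closely spaced photons crossing the atmosphere see the same turbulence, and it has been asked how far this shared noise can be exploited to protect their orbital angular momentum. We determine the quantum capacity of a train of $n$ such photons to leading order, for Kolmogorov turbulence of any fixed strength. With $d$ Laguerre-Gauss modes available, each photon carries $\min\{\log_2 d,\frac43\log_2 n\}$ qubits, up to a term of order $\log\log(nd)$. Noiseless subsystems based on permutation symmetry carry at most $\frac12\log_2 n$. The codes come from a discrete Lindblad equation with about $d^{3/4}$ noise amplitudes and a proven error bound. The matching upper bound holds for every encoding and decoding.

## I. Introduction

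The orbital angular momentum (OAM) and radial modes of a photon form an unbounded alphabet, so one photon could in principle carry many qubits across a free-space link. Turbulence mixes these modes, and error correction on a single photon gives only limited protection [1]. However, the air changes slowly. Many photons can be sent while it is effectively frozen, and all of them then undergo the same unknown transformation.

González Alonso and Brun [2] studied this situation with the infinitesimal propagation equation (IPE) of Roux [3]. They extracted the dominant Lindblad operators numerically and wrote down their collective form for a train of photons. They also gave a seven-photon code for one qubit, which corrects independent noise to second order in perturbation theory. They left open whether a code could take advantage of the photons sharing their noise.

The established way to use collective noise is a noiseless subsystem [4–6]. The noise commutes with permutations of the photons, so irreducible representations of the permutation group are protected. This holds in infinite dimensions too. The rate of the best such subsystem tends to $\log d$ as $n\to\infty$ at fixed $d$ [7], a limit also treated by the theory of compound channels [8]. But the squared dimensions of these representations sum to $n!$. They therefore hold at most $\frac12\log n$ qubits per photon, and need about $d^2$ photons to approach the full rate. Other work treats photon pairs in correlated turbulence [9], models multimode turbulent links [10], or finds the capacity of Haar-random lossy networks whose realization is known to the receiver [11]. We know of no earlier determination of the capacity of the $n$-photon turbulence channel.

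Here we show that its quantum capacity $Q$, in qubits per train, is

$$
\frac Qn=\min\Big\{\log d,\ \frac43\log n\Big\}+O\big(\log\log(nd)\big),\tag{1}
$$

provided $n\ge 8+\ln(nd)$. Neither party is told the state of the atmosphere, and the turbulence need not be weak. With enough modes, the rate is $8/3$ times the limit for permutation-based noiseless subsystems. The train length needed for the full rate falls from $d^2$ to $d^{3/4}$, and this exponent cannot be lowered. The reason is geometric: light rays form a four-dimensional family, while the air that distorts them is three-dimensional.

We first put the IPE in a convenient form and derive a discrete Lindblad equation from it. We then use that equation to construct codes, prove the matching limit on all codes, and close with the assumptions behind the result.

## II. Infinitesimal Propagation Equation

Consider light of wavenumber $k_0$ on a path of length $Z$. We measure the propagation distance $z$ in units of $Z$ and transverse lengths in units of $\sqrt{Z/k_0}$. The von Karman spectrum used in [2] then defines a measure on transverse wave vectors,

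$$
\nu(dK)=\frac{\sigma\,d^2K}{(|K|^2+\kappa^2)^{11/6}},\qquad 
\sigma=\frac{5}{9\Gamma(1/3)}\,C_n^2\,k_0^{7/6}Z^{11/6}.\tag{2}
$$

Here $C_n^2$ is the structure constant and $1/\kappa$ is the outer scale. Kolmogorov turbulence is the limit $\kappa\to0$. We work at $\kappa>0$, with estimates that are uniform in $\kappa$, and take the limit in Sec. III C.

Throughout, $C$ denotes positive constants that depend only on $\sigma$ and on the beam waist in these units. We write $\log$ for $\log_2$. Entropies are in nats except when compared with numbers of qubits.

### A. A single photon

Let $q=(x,p)$ be the four transverse position and momentum operators, and put

$$
W(\xi)=e^{i\xi\cdot q},\qquad \xi_{K,z}=(K,zK)\in\mathbb R^4 .
$$

In the interaction picture with respect to free propagation, the IPE is

$$
\partial_z\rho=\int\nu(dK)\,\big[W(\xi_{K,z})\,\rho\,W(\xi_{K,z})^\dagger-\rho\big].\tag{3}
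$$

Each jump displaces $q$ by $(-zK,K)$. The solution is therefore a displacement by a random vector $u$, the sum of these jumps over a Poisson process of intensity $\nu(dK)\,dz$. The jumps with $|K|\le1$ have zero mean and bounded total variance, and the others have bounded mean total length. Hence $\mathbb E|u|\le C$.

The sender uses the space $\mathcal H_N$ of Laguerre-Gauss modes whose radial and azimuthal indices satisfy $2r+|l|\le N$. Its dimension is $d=(N+1)(N+2)/2$. The output space is not truncated. The mode order $\hat N=2r+|l|$ is an oscillator number operator, and $q$ is linear in the corresponding ladder operators. For any input supported on $\mathcal H_N$, this gives

$$
\big\langle(\xi\cdot q)^4\big\rangle_{\rm in}\le C|\xi|^4(N+1)^2,\qquad 
\big\langle(\hat N+1)^{1/2}\big\rangle_{\rm out}\le C\sqrt{N+1}.\tag{4}
$$

We will also use the measurement in coherent states of $q$, with elements $|y\rangle\langle y|\,dy$ and $dy=d^4y/(2\pi)^2$. We call its outcome $y$ a *ray*. The density of $y$ is at most one, so its differential entropy $h$ is nonnegative. For any number of photons, $h$ is an upper bound on the von Neumann entropy $S$ [12]. Comparing the density of one output ray with the probability density $w(y)\propto(1+|y|)^{-5}$ gives

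$$
\mathbb E|y|\le C\sqrt{N+1},\qquad S(\rho_{\rm out})\le h(y)\le C\ln(N+2).\tag{5}
$$

### B. Multiple photons in the same turbulence

Let $\beta(dK,dz)$ be complex Gaussian white noise of intensity $\nu(dK)\,dz$, with $\beta(-dK,dz)=\overline{\beta(dK,dz)}$. One realization of the atmosphere acts through the Itô-Schrödinger equation

$$
dU=-i\int W(\xi_{K,z})\,U\,\beta(dK,dz)-\tfrac12\nu(\mathbb R^2)\,U\,dz .\tag{6}
$$

It has a unique solution, which is almost surely an isometry [13]. A train of $n$ photons, one in each time bin, passes through the channel

$$
\mathcal N_n(\rho)=\mathbb E\big[U^{\otimes n}\rho\,U^{\dagger\otimes n}\big],
$$

with $U$ evaluated at $z=1$. By Itô's formula, the averaged state obeys

$$
\partial_z\rho=\int\nu(dK)\Big(F\rho F^\dagger-\tfrac12\{F^\dagger F,\rho\}\Big),\qquad 
F=F_{K,z}=\sum_{j=1}^nW_j(\xi_{K,z}).\tag{7}
$$

This is the collective Lindblad equation of [2], before any truncation of modes. Different trains see independent atmospheres.

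Let $V$ be the propagator from $z$ to $1$. The displacement picture gives $\mathbb E[V^\dagger W(\xi_{K,z})V]=\chi\,W(\xi_{K,z})$, where

$$
\chi=\exp\Big\{-\int_z^1dz'\!\int\nu(dK')\big[1-\cos\big((z-z')K\cdot K'\big)\big]\Big\}\ge1-C|K|^{5/3}.\tag{8}
$$

## III. Discrete Lindblad Equation

The vectors $\xi_{K,z}$ fill only a three-dimensional cone in $\mathbb R^4$. States in $\mathcal H_N$ resolve this cone on a scale $N^{-1/2}$, so we expect about $N^{3/2}\sim d^{3/4}$ relevant noise amplitudes. Describing a volume by a few layers is familiar from multiconjugate adaptive optics and from work on transmission matrices [14]. We need a version with a controlled error and an explicit count.

### A. Choosing the Lindblad operators

Fix $0<\eta<1$ and set

$$
\Lambda=\eta^{-3/5},\qquad\delta=\eta^{6/5}(N+1)^{-1/2}.
$$

We round $z$ down to a multiple $[z]$ of $\delta$. For $|K|>\Lambda$ we put $[K]=0$. Otherwise, for $K$ in the shell $2^{i-1}<|K|\le2^i$ with $i\in\mathbb Z$, we obtain $[K]$ by rounding each component toward zero to a multiple of $\delta\,2^{11i/12}$. Then

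$$
[-K]=-[K],\qquad|[K]|\le|K|,\qquad|K-[K]|\le C\delta|K|^{11/12}\quad(|K|\le\Lambda).
$$

A shell produces nonzero values only if $2^i\ge\delta^{12}$, and it then produces at most $9\delta^{-2}2^{i/6}$ of them. There are thus at most $C\delta^{-2}\Lambda^{1/6}$ nonzero values in all.

Let $\tilde U$ solve Eq. (6), with the same noise $\beta$, after replacing $\xi=\xi_{K,z}$ by $\tilde\xi=\xi_{[K],[z]}$. The corresponding Eq. (7) has finitely many Lindblad operators. Within each slab of constant $[z]$ they commute, so $\tilde U$ is a product of at most $2/\delta$ phase screens. The terms with $[K]=0$ contribute only a global phase.

Up to that phase, $\tilde U=\tilde U(\mathbf v)$. The vector $\mathbf v$ lists the real and imaginary parts of the integrals of $\beta$ over the rounding cells, with one cell from each pair $\pm[K]$. It has

$$
P\le C\delta^{-3}\Lambda^{1/6}\le Cd^{3/4}\eta^{-4}\tag{9}
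$$

centered Gaussian components. Their variances are at most $\nu(|K|>\delta^{12}/2)\le C\delta^{-20}$. Each component multiplies twice a sine or cosine in an exponent, so

$$
\|\tilde U(\mathbf v)-\tilde U(\mathbf v')\|\le2\|\mathbf v-\mathbf v'\|_1 .\tag{10}
$$

### B. Accuracy of the discrete equation

Start both evolutions in the same unit vector of $\mathcal H_N$, and call the solutions $\psi$ and $\tilde\psi$. Itô's formula gives

$$
\partial_z\mathbb E\langle\tilde\psi|\psi\rangle=\int\nu(dK)\,\mathbb E\langle\tilde\psi|\,W(\tilde\xi)^\dagger W(\xi)-1\,|\psi\rangle .\tag{11}
$$

The region $|K|>\Lambda$ contributes at most $2\nu(|K|>\Lambda)\le C\eta$ in modulus.

For $|K|\le\Lambda$, put $\Delta=\xi-\tilde\xi$. We have $W(\tilde\xi)^\dagger W(\xi)=e^{i\vartheta}W(\Delta)$ with $\vartheta=\frac12(z-[z])K\cdot[K]$. Under $K\to-K$, $\Delta$ is odd and $\vartheta$ is even. We may therefore replace the operator in Eq. (11) by $e^{i\vartheta}\cos(\Delta\cdot q)-1$. The integrand is then bounded by

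$$
\tfrac12\delta|K|^2+\tfrac12\mathbb E\big\|(\Delta\cdot q)^2\tilde\psi\big\| .
$$

The averaged state of $\tilde\psi$ is again a randomly displaced input. Its displacement $\tilde u$ has jumps only from $|K|\le\Lambda$, so

$$
\mathbb E|\tilde u|^4\le C\Big(\int_{|K|\le\Lambda}|K|^2\nu(dK)\Big)^2+C\int_{|K|\le\Lambda}|K|^4\nu(dK)\le C\Lambda^{7/3}.
$$

Together with Eq. (4), this gives $\mathbb E\|(\Delta\cdot q)^2\tilde\psi\|\le C|\Delta|^2(N+1)\Lambda^{7/6}$. Moreover, $|\Delta|\le C\delta(|K|^{11/12}+|K|)$, so $\int_{|K|\le\Lambda}|\Delta|^2\nu(dK)\le C\delta^2\Lambda^{1/3}$. The modulus of Eq. (11) is thus at most

$$
C\big[\eta+\delta\Lambda^{1/3}+\delta^2(N+1)\Lambda^{3/2}\big]\le C\eta .
$$

Integrating over $z$ proves the following.

**Lemma 1.** *The discrete propagator $\tilde U$, which up to a phase depends on at most $Cd^{3/4}\eta^{-4}$ Gaussian amplitudes, satisfies $\mathbb E\|(U-\tilde U)\psi\|^2\le C\eta$ for every unit vector $\psi\in\mathcal H_N$.*

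### C. The Kolmogorov limit

By linearity, Lemma 1 also holds for a photon entangled with other systems. Replacing $U$ by $\tilde U$ one photon at a time shows that the exact and discrete $n$-photon channels on $\mathcal H_N^{\otimes n}$ differ by at most $Cn\sqrt\eta$ in diamond norm, uniformly in $\kappa$.

At fixed $\eta$, the discrete channel converges as $\kappa\to0$, because its finitely many variances converge. Since $\eta$ is arbitrary, $\mathcal N_n$ converges in diamond norm as well. We call the limit the *Kolmogorov channel*. The fidelity of every code converges uniformly, so the bounds on codes proved below for small $\kappa$ hold in the limit.

## IV. Error Correction

A code for $k$ qubits consists of an encoding channel and a decoding channel. Its *error* is one minus the entanglement fidelity of the maximally mixed $k$-qubit state.

We use the random coding bound of Klesse [15]. Let $\mathcal M$ be a completely positive, trace-nonincreasing map between finite-dimensional systems, with $D$ Kraus operators, and let $\pi$ be its maximally mixed input. Then some subspace of dimension $2^k$, with a suitable decoder, has entanglement fidelity at least

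$$
\operatorname{Tr}\mathcal M(\pi)-\sqrt{2^kD}\;\|\mathcal M(\pi)\|_2 .\tag{12}
$$

Our task is therefore to show that few Kraus operators account for nearly all of $\mathcal N_n$.

### A. Counting the likely errors

Fix $0<\epsilon\le1/2$ and suppose that $n\ge d^{3/4}$. Let $\Phi$ be a maximally entangled state of $\mathbb C^d\otimes\mathcal H_N$, and put $\phi=(1\otimes U)\Phi$. The Choi state of $\mathcal N_n$ is $\Xi=\mathbb E\big[|\phi\rangle\langle\phi|^{\otimes n}\big]$.

By Chebyshev's inequality, $\|\mathbf v\|_\infty^2\le CP\delta^{-20}/\eta$ except with probability $\eta$. When this bound holds, round $\mathbf v$ to a point $\mathbf a$ on a grid of spacing $\sqrt\eta/P$. Otherwise put $\mathbf a=0$. Then $\mathbf a$ takes at most $\exp[CP\ln(2d/\eta)]$ values. With $\phi_{\mathbf a}=(1\otimes\tilde U(\mathbf a))\Phi$, Lemma 1 and Eq. (10) give

$$
\mathbb E\big[1-|\langle\phi_{\mathbf a}|\phi\rangle|^2\big]\le C_1\eta\tag{13}
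$$

for some constant $C_1$.

Choose $N'=\lceil C(N+1)n^2/\epsilon^2\rceil$ and write $d'=\dim\mathcal H_{N'}$. By Eq. (4) and Markov's inequality, a photon leaves $\mathcal H_{N'}$ with probability at most $\epsilon/(4n)$. Let $\mathcal S_{\mathbf a}$ be the span of $\phi_{\mathbf a}$ and $\mathbb C^d\otimes\mathcal H_{N'}$.

Consider a projective test on each of the $n$ factors, with three outcomes: the vector $\phi_{\mathbf a}$, its orthogonal complement within $\mathcal S_{\mathbf a}$, and $\mathcal S_{\mathbf a}^\perp$. Let $\mathcal V_{\mathbf a}$ be the subspace on which the third outcome never occurs and the second occurs at most $t=\lfloor4C_1n\eta/\epsilon\rfloor$ times. Its dimension is at most $(1+ndd')^t$.

The third outcome occurs somewhere with probability at most $\epsilon/4$. By Eq. (13) and Markov's inequality, the second occurs more than $t$ times with probability at most $\epsilon/4$. Hence $\Xi$ has weight at least $1-\epsilon/2$ on the span of all the $\mathcal V_{\mathbf a}$. The dimension $D$ of this span satisfies

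$$
\ln D\le Cd^{3/4}\eta^{-4}\ln\frac{2d}\eta+C\,\frac{n\eta}\epsilon\ln\frac{nd}\epsilon .\tag{14}
$$

The first term describes the atmosphere and is paid once for the whole train. The second accounts for the photons on which that description fails.

### B. A code for a single train

The $D$ largest eigenvalues of $\Xi$ sum to at least $1-\epsilon/2$. Keep the Kraus operators belonging to these eigenvalues. Follow them by a projection onto a finite-dimensional output space, large enough to lose at most $\epsilon/4$ more weight. Call the resulting map $\mathcal M$.

Since $\mathcal N_n$ is a mixture of isometries, $\mathcal N_n(\pi)\le d^{-n}\,1$, and so $\|\mathcal M(\pi)\|_2\le d^{-n/2}$. The receiver can measure the projection before decoding, and the discarded Kraus operators can only add to the fidelity. Equation (12) thus gives a code for $\mathcal N_n$ with error at most

$$
\tfrac34\epsilon+\sqrt{2^kD/d^n}.
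$$

This is at most $\epsilon$ when $k\le n\log d-\log D-2\log(4/\epsilon)$. Choosing $\eta=(\epsilon d^{3/4}/n)^{1/5}$ balances the two terms of Eq. (14) and gives our first main result.

**Theorem 1.** *Let $n\ge d^{3/4}$ and $0<\epsilon\le1/2$. A single train of $n$ photons carries $k\geq1$ qubits through the Kolmogorov channel with error at most $\epsilon$ whenever*

$$
\frac kn\le\log d-\frac{C}{\epsilon^{4/5}}\Big(\frac{d^{3/4}}n\Big)^{1/5}\log\frac{nd}\epsilon .\tag{15}
$$

In particular, if $n\ge d^\alpha$ for a fixed $\alpha>3/4$, both the error and the redundancy per photon can be made to vanish as a power of $n$.

## V. Limits on Error Correction

We now show that the environment can locate the rays of the photons to within about $\frac43\log n$ bits each. This will bound the rate of every code. Throughout this section,

$$
L=8+\ln(nd),\qquad n\ge L,\qquad m=\lceil n/L\rceil,\qquad b=L^3,\qquad\kappa\le1/b .
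$$

Note that $m\le2n/L\le n/4$. Fix any input to one train and purify it with a reference $R$ of dimension at most $d^n$. Let $\rho_z$ be the joint state of $R$ and the photons at distance $z$.

### A. Entropy production

For bounded $A$, define $J(\rho,A)=\|[A,\sqrt\rho]\|_2^2$, which is twice the Wigner-Yanase skew information when $A$ is Hermitian [16]. Directly from the definition, $\sqrt J$ is a seminorm in $A$, and $J$ is the sum of its values on the Hermitian and anti-Hermitian parts of $A$. For Hermitian $A$, we have $J\le2\operatorname{Tr}\rho A^2$.

We also use that $J$ is convex in $\rho$, and that for Hermitian $A_1$ and $A_2$

$$
J(\rho_1,A_1)\le J(\rho_{12},A_1\otimes1+1\otimes A_2).\tag{16}
$$

Both follow from the monotonicity of $\|\sqrt\rho-\sqrt{\rho'}\|_2$ under channels [17], applied to $\rho'=e^{itA}\rho e^{-itA}$ as $t\to0$.

Because $\nu$ is even, the generator in Eq. (7) is an integral of terms $-\frac12[A,[A,\rho]]$ with $A=\operatorname{Re}F$ and $A=\operatorname{Im}F$. For $s>0$, consider the regularized entropy $\operatorname{Tr}f_s(\rho)$, where $f_s(\lambda)=-(\lambda+s)\ln(\lambda+s)+s\ln s$. In an eigenbasis of $\rho$, each term increases it at the rate

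$$
\frac12\sum_{i,j}|A_{ij}|^2(\lambda_i-\lambda_j)\ln\frac{\lambda_i+s}{\lambda_j+s}
\ \ge\ 2\sum_{i,j}|A_{ij}|^2\big(\sqrt{\lambda_i+s}-\sqrt{\lambda_j+s}\big)^2 .
$$

This is a standard estimate for entropy production [18]. We integrate it over $K$ and $z$ and let $s\to0$. Since $\rho_0$ is pure and $f_s(\lambda)\le-\lambda\ln\lambda$, Fatou's lemma gives

$$
\int_0^1dz\int\nu(dK)\,J(\rho_z,F_{K,z})\le\tfrac12S(\rho_{z=1})\le CnL .\tag{17}
$$

The last step uses subadditivity and Eq. (5).

### B. Giving a few photons to the environment

Equation (17) involves a different state at each $z$, and we need a statement about the output alone. The later turbulence can move many photons together, producing a large collective change in $F$. We cancel this change by sacrificing a small random sample of the photons.

Choose a uniformly random set $T$ of $n-m$ photons. Put $c_j=1$ for $j\in T$ and $c_j=-(n-m)/m$ otherwise. Then $\sum_jc_j=0$ and $\mathbb E c_j^2=(n-m)/m$, so $\mathbb Ec_ic_j=-(n-m)/[m(n-1)]$ for $i\ne j$. For Hermitian operators $H_j$, it follows that

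$$
\mathbb E_T\Big(\sum_jc_jH_j\Big)^2\le\frac nm\sum_jH_j^2\le L\sum_jH_j^2 .\tag{18}
$$

Let $A$ be the cosine or sine of $\xi_{K,z}\cdot q$, and let $V$ be the propagator from $z$ to $1$. Put $H=VAV^\dagger-A$ and $\rho^V=V^{\otimes n}\rho_zV^{\dagger\otimes n}$. The operator

$$
\sum_j(VAV^\dagger)_j-\sum_jc_jH_j
$$

equals $\sum_{j\in T}A_j$ plus a Hermitian operator on the photons outside $T$. Equation (16) and the seminorm property therefore give

$$
J\Big(\rho^V_{RT},\sum_{j\in T}A_j\Big)\le2J\Big(\rho_z,\sum_jA_j\Big)+4\operatorname{Tr}\rho^V\Big(\sum_jc_jH_j\Big)^2 .
$$

We have $HV=VA-AV$, and Eq. (8) gives $\mathbb E(VW-WV)^\dagger(VW-WV)=2(1-\chi)$ for $W=W(\pm\xi_{K,z})$. Summed over the cosine and sine, $\mathbb E\operatorname{Tr}\rho^VH_j^2$ is thus at most $C|K|^{5/3}$.

Let $\varrho=\mathbb E_V\rho^V_{RT}$ be the output state of $R$ and $T$, and let $F^T$ be the sum in Eq. (7) restricted to $T$. Convexity and Eq. (18) now yield

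$$
\mathbb E_TJ(\varrho,F^T_{K,z})\le2J(\rho_z,F_{K,z})+CnL|K|^{5/3}.
$$

We integrate this against $dz$ and the Gaussian probability measure

$$
\gamma(dK)=\frac{b^2}{2\pi}e^{-b^2|K|^2/2}\,d^2K .
$$

Since $\kappa\le1/b$, we have $\gamma\le Cb^{-5/3}\nu$. By Eq. (17), some choice of $T$ then satisfies

$$
\int_0^1dz\int\gamma(dK)\,J(\varrho,F^T_{K,z})\le CnLb^{-5/3}=CnL^{-4}.\tag{19}
$$

We fix this $T$ from now on.

### C. A measurement on the environment

The environment of the channel and the photons outside $T$ together purify $\varrho$. They can therefore be mapped isometrically onto the second half of the canonical purification $\sqrt\varrho$. On that half, we perform the transpose of the ray measurement $\mathsf P$ of the photons in $T$. This is the pretty good measurement [19].

Call its outcome $Y=(y'_j)_{j\in T}$. If we also measure the actual rays $\mathbf y=(y_j)_{j\in T}$, the joint law is

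$$
\operatorname{Tr}\big[\mathsf P(d\mathbf y)\sqrt\varrho\;\mathsf P(dY)\sqrt\varrho\big].
$$

To each ray we associate the unit vector $g_y(K,z)=e^{i\xi_{K,z}\cdot y}$ in $L^2(\gamma\otimes dz)$, regarded as a real Hilbert space. Overlaps of these vectors are nonnegative:

$$
\langle g_y,g_{y'}\rangle=G(y-y'),\qquad G(x,p)=\int_0^1e^{-|x+zp|^2/2b^2}\,dz .\tag{20}
$$

Thus $G$ measures how long two rays stay within a distance $b$ of each other.

Coherent states satisfy $\int e^{i\xi\cdot y}|y\rangle\langle y|\,dy=e^{-|\xi|^2/4}W(\xi)$. Expanding the square gives, for $\xi=\xi_{K,z}$,

$$
\mathbb E\Big|\sum_{j\in T}\big(e^{i\xi\cdot y_j}-e^{i\xi\cdot y_j'}\big)\Big|^2
=2|T|\big(1-e^{-|\xi|^2/2}\big)+e^{-|\xi|^2/2}J(\varrho,F^T_{K,z}).
$$

The first term is at most $2n|K|^2$. Integrating and using Eq. (19), we obtain

$$
\mathbb E\Big\|\sum_{j\in T}g_{y_j}-\sum_{j\in T}g_{y'_j}\Big\|^2\le CnL^{-4}.\tag{21}
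$$

The environment therefore knows the smoothed three-dimensional density of the rays to much better than shot noise. It remains to see how many configurations of rays this allows.

### D. Overlaps of rays

We need to know that rays spread widely over phase space rarely overlap. The proof separates high and low frequencies, a device from incidence geometry [20].

**Lemma 2.** *Let $b=1$. If $0\le\mu\le\tau\le1/e$ and $\int\mu\le1$ on $\mathbb R^4$, then*

$$
\iint G(y-y')^2\mu(y)\mu(y')\,dy\,dy'\le C\tau^{3/4}\ln(1/\tau).
$$

*Proof.* The normalization of $dy$ affects only the constant. Put $\varphi_a(x)=a^2e^{-a^2|x|^2}$ and

$$
G_t[\varphi](x,p)=e^{-t^2|p|^2/4}\int_0^1\varphi(x+zp)\,dz .
$$

Changing to the mean and difference of the two integration variables in $G^2$ shows that $G^2\le2\int_0^1G_t[\varphi_1]\,dt$. The range $t<\tau$ contributes at most $2\tau$. For $t\ge\tau$, write $\varphi_1=(\varphi_1-\varphi_a)+\varphi_a$ with $a=\tau^{1/4}$.

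The Fourier transform of $G_t[\varphi]$ at $(\xi_1,\xi_2)$ is

$$
\hat\varphi(\xi_1)\,\frac{4\pi}{t^2}\int_0^1e^{-|\xi_2-z\xi_1|^2/t^2}dz ,
$$

whose modulus is at most $C|\hat\varphi(\xi_1)|/(t|\xi_1|)$. Also,

$$
0\le\hat\varphi_1-\hat\varphi_a=\pi\big(e^{-|\xi_1|^2/4}-e^{-|\xi_1|^2/4a^2}\big)\le\frac{\pi|\xi_1|}{2a}.
$$

Convolution with $G_t[\varphi_1-\varphi_a]$ thus has norm at most $C/(at)$ on $L^2$. Since $\int\mu^2\le\tau$, this part contributes at most $C(\tau/a)\ln(1/\tau)$.

The remaining kernel is nonnegative, and

$$
\int_0^1G_t[\varphi_a]\,dt\le\frac{\sqrt\pi}{|p|}\int_0^1\varphi_a(x+zp)\,dz .
$$

Where $|p|>1/a$, this is at most $Ca^3$. Its integral over the region $|p|\le1/a$ is at most $C/a$, so that region contributes at most $C\tau/a$. Finally, $a^3=\tau/a=\tau^{3/4}$. ∎

### E. The entropy of the rays

We now deduce from Eq. (21) that

$$
h(\mathbf y|Y)\le n\big(\tfrac43\ln n+38\ln L+C\big).\tag{22}
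$$

Randomly permuting the $y_j$ preserves Eq. (21) and cannot decrease this entropy. We may thus assume that they are exchangeable given $Y$.

**Revealing a few rays.** We use the pinning argument of [21]. Put $h_i=h(y_{i+1}|Y,y_1,\dots,y_i)$. Each conditional density is the ray density of some quantum state, so Eq. (5) gives $0\le h_i\le CL$. By exchangeability,

$$
h_i-h_{i+1}=I(y_{i+1};y_{i+2}\,|\,Y,y_1,\dots,y_i)\ge0 .
$$

For some $i<m$, this difference is at most $CL/m\le CL^2/n$. The chain rule gives

$$
h(\mathbf y|Y)\le CmL+nh_i\le n(h_i+C).\tag{23}
$$

Condition on $Y$ and the first $i$ rays, and rename the remaining rays $y_1,\dots,y_s$, where $n/2\le s\le n$. Under this conditional law, let $\mu$ be their common density. Let $\mathcal I$ be the mutual information of two of them, and let $\Sigma$ be the variance of $\sum_jg_{y_j}$. Variances and covariances of vectors are defined with the inner product. Averaging over the conditioning variables, we have

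$$
\mathbb E\,\mathcal I\le CL^2/n,\qquad\mathbb E\,\Sigma\le CnL^{-4}.\tag{24}
$$

**Most rays are near a subspace of small dimension.** Put $\theta=1/(nL^4)$ and $\zeta=L^{-3}$. The operator $\Gamma=\int|g_y\rangle\langle g_y|\,\mu(y)\,dy$ has trace one. Let $\Pi$ project onto its spectral subspace for eigenvalues at most $\theta$. The complementary projection $\Pi^\perp$ has rank at most $1/\theta$. Define

$$
\mathcal A=\{y:\|\Pi^\perp g_y\|\le\zeta\},\qquad f_y=\mathbf 1_{\mathcal A}(y)\,\Pi g_y .
$$

We will show that $\mathcal A$ is unlikely. Because $G\ge0$, we have $\langle f_y,g_{y'}\rangle\ge-\zeta$. Also $\langle f_y,f_{y'}\rangle\le1$. Both kernels have mean square at most $\theta$ under $\mu\otimes\mu$, since $\langle f_y,\Gamma f_y\rangle\le\theta$.

Write $\mu_2$ for the joint density of two rays and $\mu_0=\mu\otimes\mu$. We use

$$
\mu_2-\mu_0=(\sqrt{\mu_2}-\sqrt{\mu_0})^2+2\sqrt{\mu_0}\,(\sqrt{\mu_2}-\sqrt{\mu_0}),
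\qquad\int(\sqrt{\mu_2}-\sqrt{\mu_0})^2\le\mathcal I .
$$

Integrating the two kernels against this identity and applying the Cauchy-Schwarz inequality gives

$$
\operatorname{Cov}(f_{y_1},g_{y_2})\ge-\zeta\mathcal I-2\sqrt{\theta\mathcal I},\qquad
\operatorname{Cov}(f_{y_1},f_{y_2})\le\mathcal I+2\sqrt{\theta\mathcal I}.
$$

For a single ray, $\operatorname{Cov}(f_{y_1},g_{y_1})\ge(1-\zeta^2)\mu(\mathcal A)-\sqrt\theta$. On the other hand, exchangeability and the Cauchy-Schwarz inequality give

$$
\operatorname{Cov}(f_{y_1},g_{y_1})+(s-1)\operatorname{Cov}(f_{y_1},g_{y_2})
=\frac1s\operatorname{Cov}\Big(\sum_jf_{y_j},\sum_jg_{y_j}\Big)
\le\sqrt{\Sigma\Big(\frac1s+\mathcal I+2\sqrt{\theta\mathcal I}\Big)} .
$$

Combining these estimates,

$$
\tfrac12\mu(\mathcal A)\le\sqrt\theta+n\zeta\mathcal I+2n\sqrt{\theta\mathcal I}+\sqrt{\Sigma\big(2/n+\mathcal I+2\sqrt{\theta\mathcal I}\big)} .
$$

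By Eq. (24) and one more use of the Cauchy-Schwarz inequality, each term on the right has mean at most $C/L$. Hence

$$
\mathbb E\,\mu(\mathcal A)\le C/L.\tag{25}
$$

**Widely spread rays are not near that subspace.** Put $\tau=n^{-4/3}L^{-38}$ and $\mathcal B=\{y:\mu(y)\le\tau\}$. Let $\Gamma_{\mathcal B}$ be the integral defining $\Gamma$, restricted to $\mathcal B$. Rescaling $y$ by $b$ multiplies densities by $b^4=L^{12}$. Lemma 2, applied with the bound $n^{-4/3}L^{-26}$, therefore gives

$$
\|\Gamma_{\mathcal B}\|_2^2=\iint_{\mathcal B\times\mathcal B}G(y-y')^2\mu(y)\mu(y')\,dy\,dy'\le\frac{C}{nL^{18}} .
$$

Consequently,

$$
\mu(\mathcal B\setminus\mathcal A)\le\zeta^{-2}\operatorname{Tr}\Pi^\perp\Gamma_{\mathcal B}\le\zeta^{-2}\theta^{-1/2}\|\Gamma_{\mathcal B}\|_2\le C/L .
$$

With Eq. (25), this shows that $\mathbb E\,\mu(\mathcal B)\le C/L$.

**Bounding the entropy.** Outside $\mathcal B$, we have $\ln(1/\mu)\le\ln(1/\tau)$. Inside $\mathcal B$, we compare with the density $w$ of Sec. II A. It satisfies $\int_{\mathcal B}\mu\ln(w/\mu)\le1$ and $\ln(1/w)\le CL+5|y|e^{-L}$. Using Eq. (5),

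$$
h_i\le\ln(1/\tau)+1+CL\,\mathbb E\mu(\mathcal B)+5e^{-L}\mathbb E|y|\le\tfrac43\ln n+38\ln L+C .
$$

Substituting this in Eq. (23) proves Eq. (22).

### F. The quantum capacity

Consider a code for $k$ qubits spread over $M$ trains, with error $\epsilon$. Encode half of a maximally entangled state whose other half is $R_0$. Let $B$ be the entire output, and let $I(R_0\rangle B)=S(B)-S(R_0B)$ be the coherent information. All the entropies involved are finite by Eq. (5). The quantum Fano inequality and data processing [22] give, in bits,

$$
(1-4\epsilon)k-2\le I(R_0\rangle B).\tag{26}
$$

Apply Secs. V A–E to the input marginal of each train $j$. This gives a set $T_j$, and a measurement with outcome $Y_j$ on that train's environment and its remaining $m$ photons. By subadditivity and the Araki-Lieb inequality, discarding those $m$ photons lowers the coherent information by at most twice their entropy. This is at most $CmL\le Cn$ per train.

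Coherent information is convex in the state and is at most the output entropy. Averaging over the measurement outcomes, and then using subadditivity and concavity of $S$, we find

$$
I(R_0\rangle B)\le CMn+\mathbb E\,S(T_1\cdots T_M|Y_1\cdots Y_M)
\le CMn+\sum_j\mathbb E\,S(T_j|Y_j).
$$

Here $S(\,\cdot\,|Y)$ is the entropy of the state conditioned on the outcome. Each term of the last sum is at most the corresponding $h(\mathbf y|Y)$, so Eq. (22) gives our second main result.

**Theorem 2.** *Let $n\ge L=8+\ln(nd)$. Every code that sends $k$ qubits over $M$ trains through the Kolmogorov channel with error $\epsilon$ satisfies*

$$
(1-4\epsilon)k\le2+Mn\big(\tfrac43\log n+38\log L+C\big).
$$

The capacity $Q$ is the largest rate $k/M$ attainable with vanishing error as $M\to\infty$. Theorem 2 and the input dimension bound it from above.

For a lower bound, suppose that $n\ge L^9$. Use the largest mode space $\mathcal H_{N_0}\subseteq\mathcal H_N$ whose dimension $d_0$ satisfies $d_0^{3/4}\le n/L^9$. Consecutive dimensions differ by at most a factor of three, so $d_0\ge\min\{d,\frac13n^{4/3}L^{-12}\}$. Theorem 1 with $\epsilon=1/L$ gives a code with $k\ge n(\log d_0-C)$.

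The encoded and decoded channel is finite-dimensional. By the Fano estimate used in Eq. (26), its coherent information is at least $(1-4/L)k-2\ge k-Cn$. Coherent information is an achievable rate [23], so we arrive at the precise form of Eq. (1).

**Theorem 3.** *For Kolmogorov turbulence of any fixed strength and $n\ge L=8+\ln(nd)$,*

$$
\min\Big\{\log d,\ \frac43\log n-12\log L\Big\}-C\ \le\ \frac Qn\ \le\ \min\Big\{\log d,\ \frac43\log n+38\log L+C\Big\}.
$$

When $n<L^9$ the left side is negative, so the lower bound holds in that case too.

## VI. Discussion and Conclusions

The shared noise of closely spaced photons can be exploited, as anticipated in [2], and Theorem 3 gives the extent to which this is possible. If $n\sim d^\alpha$ with $\alpha>0$ and $d\to\infty$, the best codes attain a fraction $\min\{1,4\alpha/3\}$ of the noiseless rate $\log d$. Noiseless subsystems of the permutation group attain at most $\min\{1,\alpha/2\}$. For $\alpha>3/4$, a single train suffices, with vanishing error and vanishing redundancy per photon.

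The advantage comes from structure that permutation symmetry does not see. A general unitary on $d$ modes has $d^2$ parameters, while Lemma 1 describes the atmosphere with about $d^{3/4}$. A description with the same properties and a smaller power of $d$ would, by the argument of Sec. IV, contradict Theorem 2. The exponent reflects the three dimensions of the medium and the four dimensions of the space of rays, a mismatch familiar from the X-ray transform [24].

Our results concern the model of [2, 3]: paraxial, Markovian, lossless propagation, with the turbulence frozen during a train. The proofs also cover a finite outer scale, provided that $\kappa\le L^{-3}$ in the upper bound. They do not cover photon loss, a fixed receiver aperture, or two-way classical assistance.

The codes are obtained by random selection, and we have not given an efficient decoder. We have also not optimized the constants or the powers of $L$, so the bounds do not show an advantage for short trains such as the seven-photon code of [2]. Finding practical decoders, perhaps ones that estimate the amplitudes of Sec. III and pass them to adaptive optics, remains open.
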